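\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fC}{\mathfrak{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Hodge integrals without localization]{Hodge integrals of chain polynomials without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
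We give a short proof of Gu\'er\'e's formula for the product of $\lambda_g$ with the virtual class in the FJRW theory of a chain polynomial.
We homogenize the Koszul complex defining the virtual class over a projective space and take an Euler characteristic of coherent sheaves.
The argument needs no localized Chern character, no equivariant Chow group, and no deformation invariance.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
The virtual class of Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR,PV} is the top Chern class of a vector bundle in concave situations, and is hard to compute otherwise.
For chain polynomials, Gu\'er\'e determined it in genus zero in \cite{G1}.
He then determined in \cite{G2} its product with the Hodge class $\lambda_g$ in every genus.
Both computations go through his theory of recursive complexes.

Later, in \cite{G3}, he found a shorter proof, which is the simplest earlier proof we know of.
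It rewrites the virtual class as the localized Chern character of a two-periodic complex and enlarges this complex by the Hodge bundle.
It then deforms the result until it becomes $\CC^*$-equivariant, and applies the localization theorem in equivariant Chow groups.

In this paper, we prove the main theorem \cite[Theorem 2.4]{G3} directly from the K-theoretic definition of the virtual class, see Theorem \ref{main}.
The statement is unchanged.
It holds in the Chow ring of the moduli space of spin curves, for every genus, every admissible group, and all $\Aut(W)$-invariant insertions, narrow or broad.
It includes the vanishing of the polar part of the formula.

The proof rests on two observations.
First, the complex defining the virtual class on the moduli space $S$, once pulled back to $S \times \mathbb{A}^m$, extends to $S \times \PP^m$ by homogenizing its differential.
On the affine chart nothing has changed, so there is no invariance statement to prove.
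Second, we bring in the Hodge bundle only after taking cohomology.
The cohomology sheaves live on a locus where the last variable $x_N$ is an actual section of a line bundle on the curve, and there $x_N^{a_N}$ is a holomorphic differential with no further construction.
The formula then comes from the fact that a complex and its cohomology have the same class in K-theory.

Section \ref{section1} gives the argument for an abstract Koszul complex, and Section \ref{section2} checks its three hypotheses for chain polynomials.

\medskip
\noindent
\textbf{Acknowledgement.}
The formula, the weights, and the idea of viewing $x_N^{a_N}$ as a differential are due to Gu\'er\'e \cite{G1,G2}.
The closest work to ours is \cite{G3}, which follows a suggestion of Polishchuk.
From it we keep the ideas of separating the last monomial and of dividing by an Euler class with non-zero weights.
Our homogenization is akin to the regular specialization used in Gromov--Witten theory in \cite{G4}, and projective spaces are the usual approximations to $B\CC^*$ of Totaro and Edidin--Graham \cite{Totaro,EG1}.
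Treating Witten's class in K-theory, without the graph construction, goes back to Chiodo \cite{Chiodo}; see also \cite{OS}.

\section{Homogenization of Koszul complexes}\label{section1}
We work over $\CC$, and Chow rings have rational coefficients.
We only take K-theory and Chow rings of smooth separated Deligne--Mumford stacks of finite type with quasi-projective coarse space.
On such a stack $T$, every coherent sheaf is a quotient of a vector bundle \cite[Sections 4 and 5]{Kresch}, and so has a finite locally free resolution.
Hence coherent sheaves and vector bundles define the same group $K(T)$.
For a vector bundle $V$, we set $\lambda(V) := \sum_k (-1)^k [\Lambda^k V^\vee]$, so that
\begin{equation}\label{BS}
\Ch(\lambda(V)) \, \Td(V) = \ctop(V),
\end{equation}
see \cite[Example 3.2.5]{Fulton}.

\subsection{Euler characteristics}
Let $A$ and $B$ be vector bundles on $T$, and let $p \colon X \to T$ be the total space of $A$.
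A \emph{Koszul datum} $(A,B,\alpha,\beta)$ on $T$ consists of these bundles and of two sections
$$\alpha \in H^0(X,p^*B^\vee) \quad \textrm{and} \quad \beta \in H^0(X,p^*B) \quad \textrm{with} \quad \alpha(\beta)=0.$$
It defines the two-periodic complex
$$K^+ = \Lambda^{\mathrm{even}} \, p^*B^\vee, \qquad K^- = \Lambda^{\mathrm{odd}} \, p^*B^\vee, \qquad \delta = \alpha \wedge \cdot + \iota_\beta,$$
where $\iota$ stands for contraction.
We write $H^+$ and $H^-$ for its cohomology sheaves, and $Z \subset X$ for the closed substack defined by $\alpha=\beta=0$.
For local sections $b$ of $p^*B$ and $b'$ of $p^*B^\vee$, we have
$$\delta \, \iota_b + \iota_b \, \delta = \alpha(b) \quad \textrm{and} \quad \delta (b' \wedge \cdot) + b' \wedge \delta(\cdot) = b'(\beta).$$
Thus the equations of $Z$ act by zero on cohomology, and $H^\pm$ are coherent $\cO_Z$-modules.

\begin{dfn}\label{defvir}
The datum is \emph{non-degenerate} if $Z$ is set-theoretically contained in the zero section.
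In that case the sheaves $p_*H^\pm$ are coherent, and the \emph{virtual class} of the datum is
$$c_\vir := \Ch\left([p_*H^+]-[p_*H^-]\right) \frac{\Td(B)}{\Td(A)} \in A^*(T).$$
\end{dfn}

\begin{pro}\label{key}
Let $(A,B,\alpha,\beta)$ be a Koszul datum on $T$ whose restriction to an open substack $U$ is non-degenerate, with virtual class $c_\vir \in A^*(U)$.
Let $E$ be a vector bundle on $T$, and let $\eta \in H^0(Z,p^*E|_Z)$ have no zero outside the zero section.
Then there is a class $c \in A^*(T)$ such that
$$c|_U = \ctop(E|_U) \cdot c_\vir \quad \textrm{and} \quad \ctop(A) \cdot c = \ctop(E) \cdot \ctop(B).$$
\end{pro}

\begin{proof}
Since $H^\pm$ are $\cO_Z$-modules, we can form the two bounded Koszul complexes
$$\left(H^\pm \otimes \Lambda^\bullet p^*E^\vee, \ \iota_\eta\right).$$
They are exact wherever $\eta \neq 0$, so their homology sheaves $F_k^\pm$ are supported on the zero section.
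The sheaves $p_*F_k^\pm$ are therefore coherent, and we set
$$\xi := \sum_k (-1)^k \left([p_*F_k^+]-[p_*F_k^-]\right) \in K(T).$$

The functor $p_*$ is exact because $p$ is affine.
Hence the sheaves $p_*F_k^\pm$ are the homology of the complexes $p_*H^\pm \otimes \Lambda^\bullet E^\vee$.
Over $U$, the terms of these complexes are coherent, so that
\begin{equation}\label{onU}
\xi|_U = \lambda(E|_U) \cdot \left([p_*H^+|_U]-[p_*H^-|_U]\right).
\end{equation}

Next, let $i \colon T \to X$ be the zero section.
Every coherent sheaf $F$ on $X$ supported on the zero section satisfies
$$[F] = p^*\left(\lambda(A) \cdot [p_*F]\right) \in K(X).$$
Indeed, both sides are additive, so filtering $F$ by the powers of the ideal of the zero section reduces us to $F=i_*F_0$.
This sheaf has the Koszul resolution $p^*(\Lambda^\bullet A^\vee \otimes F_0)$, which gives the equality.
Applying it to the sheaves $F_k^\pm$, we obtain
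\begin{align*}
p^*(\lambda(A) \cdot \xi) & = \sum_k (-1)^k \left([F_k^+]-[F_k^-]\right) \\
& = p^*\lambda(E) \cdot \left([H^+]-[H^-]\right) \\
& = p^*\lambda(E) \cdot \left([K^+]-[K^-]\right).
\end{align*}
The last two steps use that a bounded or two-periodic complex of coherent sheaves has the same class as its cohomology.
Since $[K^+]-[K^-]=p^*\lambda(B)$, pulling back by $i$ gives
\begin{equation}\label{onT}
\lambda(A) \cdot \xi = \lambda(E) \cdot \lambda(B).
\end{equation}

By \eqref{BS}, \eqref{onU}, and \eqref{onT}, the class $c := \Ch(\xi) \, \Td(E) \, \Td(B)/\Td(A)$ has the two required properties.
\end{proof}

\subsection{Limit formula}
For a vector bundle $V$ on a stack $S$ and a variable $q$, we set
$$e_q(V) := \sum_{k=0}^{\rk(V)} c_k(V) \, q^{\rk(V)-k} \in A^*(S)[q].$$
Chern classes of positive degree are nilpotent, so $e_q(V)$ is invertible in $A^*(S)[q,q^{-1}]$ and $e_q$ extends multiplicatively to $K(S)$.
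For $f \in A^*(S)[q,q^{-1}]$, the notation $\lim_{q \to 0} f = f_0$ means that $f$ is a polynomial in $q$ with constant term $f_0$.

We now fix a non-degenerate Koszul datum $(A,B,\alpha,\beta)$ on $S$, decompositions
$$A = A_1 \oplus \dotsb \oplus A_N \quad \textrm{and} \quad B = B_1 \oplus \dotsb \oplus B_N,$$
and non-zero integers $k_1,\dotsc,k_N$.
We grade the algebra $\Sym(A^\vee) = \bigoplus_{w \in \ZZ} R_w$ by placing $A_j^\vee$ in degree $k_j$.
A section of $p^*V$ is a polynomial map $A \to V$, and we say it has \emph{weight} $w$ if it is a section of $R_w \otimes V$.
We make three assumptions, where $D$ and $l$ are integers and $E$ is a vector bundle on $S$.
\begin{enumerate}
\item[(H1)] Each component $\beta_j \colon A \to B_j$ has weight $k_j$.
Thus the zero locus $M \subset X$ of $\beta$ has a homogeneous ideal, and weights also make sense for sections over $M$.
\item[(H2)] We have $\alpha = \alpha^0+\alpha^1$, where the components $\alpha^0_j, \alpha^1_j \colon A \to B_j^\vee$ have weights $-k_j$ and $-k_j-D$ respectively.
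\item[(H3)] There is a section $\eta \in H^0(M,p^*E|_M)$ of weight $l$ such that $\alpha^1$ vanishes at every geometric point of $M$ where $\eta$ vanishes.
\end{enumerate}

\begin{thm}\label{limit}
Under these assumptions, we have
$$\ctop(E) \cdot c_\vir = \lim_{q \to 0} \ e_{lq}(E) \cdot \prod_{j=1}^N \frac{e_{k_jq}(B_j)}{e_{k_jq}(A_j)}.$$
\end{thm}

\begin{proof}
Changing the signs of $k_1,\dotsc,k_N$, $D$, and $l$ preserves the assumptions and replaces $q$ by $-q$ in the formula.
We may therefore assume $D \geq 0$.
Set
$$a(q) := \prod_{j=1}^N e_{k_jq}(A_j) \quad \textrm{and} \quad b(q) := e_{lq}(E) \prod_{j=1}^N e_{k_jq}(B_j),$$
and choose $m \geq 1$ such that $q^m/a(q)$ is a polynomial.
Let $z$ be a homogeneous coordinate on $\PP^m$, and let
$$T := S \times \PP^m \quad \textrm{and} \quad U := S \times \{z \neq 0\}.$$
We have $A^*(T)=A^*(S)[q]/(q^{m+1})$, where $q=c_1(\cO(1))$.
We write $V(w)$ for the bundle $V \boxtimes \cO(w)$ on $T$, whose top Chern class is $e_{wq}(V)$, and we consider
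$$\widehat{A} := \bigoplus_j A_j(k_j) \quad \textrm{and} \quad \widehat{B} := \bigoplus_j B_j(k_j).$$

Since $\Sym(\widehat{A}^\vee) = \bigoplus_w R_w(-w)$, a map $f \colon A \to V$ of weight $w$ induces a map $\widehat{f} \colon \widehat{A} \to V(w)$, which equals $f$ in any local trivialization of $\cO(1)$.
By (H1) and (H2), we get polynomial maps
$$\widehat{\beta} \colon \widehat{A} \to \widehat{B} \quad \textrm{and} \quad \widehat{\alpha} := \widehat{\alpha}^0 + z^D \, \widehat{\alpha}^1 \colon \widehat{A} \to \widehat{B}^\vee.$$
In the same way, $\eta$ induces a section $\widehat{\eta}$ of the pull-back of $E(l)$ to the zero locus of $\widehat{\beta}$.

Over $U$, the section $z$ trivializes $\cO(1)$ and identifies $(\widehat{A},\widehat{B},\widehat{\alpha},\widehat{\beta})$ with the pull-back of $(A,B,\alpha,\beta)$.
Thus the function $\widehat{\alpha}(\widehat{\beta})$ vanishes on a dense open substack of the smooth total space of $\widehat{A}$, hence everywhere, and we have a Koszul datum on $T$.
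It is non-degenerate over $U$.
As $U \to S$ is flat, its virtual class there is the pull-back of $c_\vir$.

Consider a geometric point where $\widehat{\alpha}$, $\widehat{\beta}$, and $\widehat{\eta}$ all vanish.
A basis of the fiber of $\cO(1)$ turns it into a point $x$ of $X$, and turns $z$ into a scalar, with
$$\beta(x)=0, \qquad \eta(x)=0, \qquad \alpha^0(x)+z^D\alpha^1(x)=0.$$
By (H3), we have $\alpha^1(x)=0$, and hence $\alpha^0(x)=0$.
So $\alpha(x)=\beta(x)=0$, and non-degeneracy gives $x=0$.

Proposition \ref{key} therefore applies with the bundle $E(l)$.
Represent the class it provides by a polynomial $c(q) \in A^*(S)[q]$.
Restricting the first equality of the proposition to $S \times \{\mathrm{pt}\} \subset U$, where $q$ vanishes, we obtain
$$c(0) = \ctop(E) \cdot c_\vir.$$
The second equality reads
$$b(q)-a(q)c(q) \in q^{m+1} A^*(S)[q].$$
By the choice of $m$, dividing by $a(q)$ gives $b(q)/a(q) - c(q) \in q \, A^*(S)[q]$.
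Hence $b(q)/a(q)$ is a polynomial with constant term $c(0)$.
\end{proof}

\section{Application to FJRW theory}\label{section2}
We consider a Landau--Ginzburg orbifold $(W,G)$, where
$$W = x_1^{a_1}x_2 + \dotsb + x_{N-1}^{a_{N-1}}x_N + x_N^{a_N}$$
is a chain polynomial and $G \subset \Aut(W)$ is any group of diagonal symmetries containing the grading element.
The exponents are positive integers, and $a_N \geq 2$ because $W$ is singular at the origin\footnote{If $a_N=1$, then positivity of the weights of $W$ forces $W=x_1$, whose state space is zero.}.

\subsection{Hodge virtual class}
Let $2g-2+n>0$ and $\gamma(1),\dotsc,\gamma(n) \in G$.
We denote by $S$ the moduli space of $(W,G)$-spin curves of genus $g$ with these monodromies.
It is a smooth proper Deligne--Mumford stack with projective coarse space \cite[Section 2]{FJR}.
Its universal curve $\pi \colon \cC \to S$ has markings $\sigma_1,\dotsc,\sigma_n$ and carries line bundles $\cL_1,\dotsc,\cL_N$, where $\cL_j$ has monodromy $\gamma_j(i)$ at $\sigma_i$.
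The last monomial of $W$ gives an isomorphism
\begin{equation}\label{root}
\cL_N^{\otimes a_N} \simeq \omega_\pi(\sigma_1+\dotsb+\sigma_n).
\end{equation}
We write $\EE := \pi_*\omega_\pi$ for the Hodge bundle, and $\lambda_g := \ctop(\EE)$.

For $\gamma \in G$, the $\Aut(W)$-invariant part of the $\gamma$-sector of the state space is spanned by a single vector $e(\fC_\gamma)$, attached to the set of variables
$$\fC_\gamma := \left\{ x_j \mid \gamma_j=1 \textrm{ and } N-j \textrm{ is even} \right\},$$
see \cite[Section 1.3]{G2}.
By multilinearity, it is enough to treat the insertions $u_i := e(\fC_{\gamma(i)})$, which is the normalization understood in \cite{G3}.
We set
$$\cL_j^\fC := \cL_j\Bigl(-\sum_{i \, : \, x_j \in \fC_{\gamma(i)}} \sigma_i\Bigr).$$

As in \cite{G3}, the class $c_\vir(u_1,\dotsc,u_n)$ is that of Polishchuk and Vaintrob.
Their construction \cite[Section 4.2]{PV} is written out for these insertions in \cite[Section 2]{G1} and \cite[Sections 1.4 and 1.5]{G2}.
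It provides a Koszul datum $(A,B,\alpha,\beta)$ on $S$, with $A = \bigoplus_j A_j$ and $B = \bigoplus_j B_j$, having the following properties\footnote{Our $B_j$, $\alpha_j$, and $\beta_j$ carry a tilde in \cite{G1,G2}, and the last exponent of $W$ is called $a_N+1$ in \cite{G1}.}.
\begin{enumerate}
\item[(a)] The component $\beta_j$ is a linear map $A_j \to B_j$, and the complex $[A_j \to B_j]$ represents $R^\bullet\pi_*\cL_j^\fC$.
\item[(b)] The component $\alpha_j \colon A \to B_j^\vee$ has one term for each monomial of $\partial W/\partial x_j$.
This term has the same multidegree in $(x_1,\dotsc,x_N) \in A_1 \oplus \dotsb \oplus A_N$ as the monomial.
\item[(c)] The datum is non-degenerate \cite[Section 4.2, Step 4]{PV}, and its virtual class in the sense of Definition \ref{defvir} is $c_\vir(u_1,\dotsc,u_n)$.
\end{enumerate}
This is the description of the class to be computed, and it is also the starting point of \cite{G2,G3}.
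We use nothing else about the virtual class.

\begin{thm}[{Gu\'er\'e, \cite[Theorem 2.4]{G3}}]\label{main}
Set $q_1 := q$ and $q_{j+1} := -a_j q_j$ for $1 \leq j \leq N$.
In the Chow ring of $S$, we have
\begin{equation}\label{formula}
\lambda_g \cdot c_\vir(u_1,\dotsc,u_n) = \lim_{q \to 0} \ e_{-q_{N+1}}(\EE) \cdot \prod_{j=1}^N e_{q_j}(-R^\bullet\pi_*\cL_j^\fC).
\end{equation}
In particular, all negative powers of $q$ in this product have zero coefficient.
\end{thm}

\begin{proof}
Define non-zero integers by $k_1:=1$ and $k_{j+1}:=-a_jk_j$, so that $q_j=k_jq$.
We check the assumptions of Theorem \ref{limit} with
$$E := \EE, \qquad D := k_{N+1}, \qquad l := a_Nk_N = -k_{N+1}.$$

Assumption (H1) follows from (a).

When $x_j$ has weight $k_j$, every monomial of $W$ has weight zero, except for $x_N^{a_N}$, which has weight $-D$.
Let $\alpha^1$ be the term of $\alpha_N$ corresponding to $x_N^{a_N-1}$, and let $\alpha^0:=\alpha-\alpha^1$.
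Differentiation in $x_j$ subtracts $k_j$ from the weight, so (H2) follows from (b).

It remains to construct $\eta$.
The formation of $R^\bullet\pi_*\cL_N^\fC$ commutes with base change.
By (a), the tautological vector $x_N$ on $M=\{\beta=0\}$ is thus a section of $\cL_N^\fC$ on the curve $\cC \times_S M$.
Its image in $\cL_N$ vanishes along each marking $\sigma_i$.
Indeed, if $\gamma_N(i) \neq 1$, then the isotropy group acts non-trivially on $\cL_N|_{\sigma_i}$, which therefore has no non-zero section.
If $\gamma_N(i)=1$, then $x_N \in \fC_{\gamma(i)}$ and the vanishing is part of the definition of $\cL_N^\fC$.
By \eqref{root}, the power $x_N^{a_N}$ is then a section of $\omega_\pi$.
Since $\pi_*\omega_\pi$ commutes with base change, we obtain a section
$$\eta := x_N^{a_N} \in H^0(M,p^*\EE|_M).$$
It is homogeneous of degree $a_N$ in $x_N$, so it has weight $l$.

The geometric fibers of $\pi$ are reduced, so $\eta$ vanishes at a geometric point of $M$ only if $x_N=0$ there.
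In that case $\alpha^1$ vanishes too, as it has degree $a_N-1 \geq 1$ in $x_N$.
This proves (H3).

Since $[B_j]-[A_j] = -[R^\bullet\pi_*\cL_j^\fC]$, Theorem \ref{limit} gives \eqref{formula}.
\end{proof}

\begin{rem}
Here is a check on the signs.
Take $W=x^r$ and $g=n=1$, and consider the component of $S$ where the spin bundle is trivial on each coarse curve.
There $R^0\pi_*\cL_1$ and $R^1\pi_*\cL_1$ are line bundles, with first Chern classes $\lambda_1/r$ and $\lambda_1/r-\lambda_1$.
The product in \eqref{formula} is
$$(rq+\lambda_1) \cdot \frac{q+\lambda_1/r-\lambda_1}{q+\lambda_1/r} = rq+(1-r)\lambda_1,$$
in agreement with the known value $1-r$ of Witten's class on this component.
\end{rem}

\subsection{Comparison with previous work}
Starting from the same datum (a)--(c), the proof in \cite{G3} relies on four further inputs.
We indicate what takes the place of each.
\begin{itemize}
\item It uses the localized Chern character of two-periodic complexes \cite{PV0}, defined by the graph construction, and its comparison with the K-theoretic class \cite[Lemma 5.3.8]{Chiodo}.
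We stay with Definition \ref{defvir}, and only apply the ordinary Chern character to the identities \eqref{onU} and \eqref{onT}.
\item It uses a morphism $\Sym^{a_N}A_N \to \EE$ extending $x_N \mapsto x_N^{a_N}$ from $M$ to the whole of $X$, taken from \cite[Equation (19)]{G2}.
Proposition \ref{key} only asks for a section on $Z$, so no extension is needed.
\item It uses homotopy invariance along a two-parameter family of complexes.
We use one two-periodic complex on $S \times \PP^m$, which is the pull-back of the original one over an affine chart.
\item It uses equivariant Chow groups and their localization theorem \cite{EG1,EG2}.
We use the Koszul resolution of the zero section and a division of polynomials.
\end{itemize}

\begin{rem}
The paper \cite{G3} has two complements to its main theorem that we do not revisit.
Its abstract set-up allows spaces $X$ which are not vector bundles, with a view to gauged linear sigma models.
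It also obtains an equivariant mirror theorem as a by-product, by running the genus-zero computation of \cite[Section 4]{G1} on the right-hand side of \eqref{formula} before taking the limit.
That computation does not depend on how Theorem \ref{main} is proved.
\end{rem}

\end{document}
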